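\documentclass[aps,pra,onecolumn,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}

\begin{document}
\title{Proof of gapless phases in Abelian lattice gauge theories with synthetic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure Abelian lattice gauge theories in two spatial dimensions are normally gapped, except at phase transitions. An exotic $\Z_N$ gauge theory that emerges from two species of ultracold bosons was predicted to be an exception. The evidence so far is a variational argument for $N=\infty$ and numerical work on strips at most four plaquettes wide. We prove that this Hamiltonian has a gapless deconfined phase on the infinite plane for every sufficiently large \emph{finite} $N$, throughout a window of couplings $1/N\ll g\ll N$. The magnetic charge correlations lie between two power laws, and both exponents are asymptotic to $0.417\ldots/(gN)$. The second predicted phase, the dipolar liquid, is absent at both small and large $gN$. We prove that it does appear in the $U(1)$ theory when one tunneling amplitude is switched off, and we determine its log-squared correlations. The proofs turn lower bounds on correlations into an estimation problem and upper bounds into a detection problem. One multiscale decoder solves both.
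\end{abstract}
\maketitle

\section{Introduction}

Gauge fields can emerge at low energy from particles that have no local symmetry of their own. In two dimensions they rarely stay massless. Monopoles open a gap in the compact $U(1)$ theory \cite{polyakov}, and the standard $\Z_N$ theories have two phases, both gapped \cite{horn}. A gapless phase is especially unexpected when the gauge group is finite.

Dutta, Tagliacozzo, Lewenstein and Zakrzewski \cite{dutta} derived an anisotropic $\Z_N$ gauge theory from a mixture of bosons in an optical lattice. From a variational treatment of its $U(1)$ limit they predicted two gapless phases: a Bose liquid with power-law correlations, and a dipolar liquid with correlations of the form $\exp(-{\rm const}\,\ln^2y)$. Rakov {\it et al.} \cite{rakov} later found the Bose liquid numerically for $N\ge7$, on ladders and cylinders of width at most four. They did not find the dipolar liquid. To our knowledge neither phase has been established in two dimensions.

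Our main result is a proof of the Bose liquid on the infinite plane at finite $N$, with the leading value of its exponent. We work with the quantum Hamiltonian of Ref.~\cite{dutta} itself, without a Villain approximation. We also identify the term that obstructs the dipolar liquid, and prove that the $U(1)$ theory has this phase once the term is removed.

The closest rigorous precedent is the proof by Fr\"ohlich and Spencer \cite{fs} of the massless phase of classical planar clock models, predicted in Ref.~\cite{eps}. The Bose liquid is a sliding Luttinger liquid in the sense of Ref.~\cite{emery}. Log-squared correlations and dipole condensates are known from field theories of related boson models \cite{pbf,lake}. Our method builds on the work of Garban and Spencer \cite{gs}. They obtained long-range order in three dimensions from Bayesian synchronization \cite{abbe} on the Nishimori line \cite{nishimori}, and transferred it to the pure model by a correlation inequality \cite{mmp}, following a remark of Fr\"ohlich. A related link between reconstruction and the Kosterlitz--Thouless transition appears in Ref.~\cite{sepulveda}. Our decoder is modeled on renormalization decoders for topological codes \cite{bh}, and our upper bound adapts an inequality of Regev and Stephens-Davidowitz \cite{rsd}.

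\section{The model}

We label plaquettes by $p=(x,y)\in\Z^2$. Each carries a magnetic flux $B_p$ and a conjugate angle $\theta_p=2\pi\mathcal L_p/N$, both multiples of $2\pi/N$. The operator $e^{i\theta_p}$ changes $B_p$ by one unit, and the electric field is the rotated gradient of $\theta$. With forward differences $\partial_x,\partial_y$, put $\nabla_0=2$, $\nabla_x=\partial_x$ and $\nabla_y=\partial_y$. The Hamiltonian is
\begin{equation}\label{H}
H=-2\sum_p\cos B_p-2g^2\sum_{e}c_e\cos(D\theta)_e,\qquad (D\theta)_e=(\nabla_\mu\partial_y\theta)_p,
\end{equation}
where $e=(p,\mu)$, $\mu\in\{0,x,y\}$ and $c_e=c_\mu$. The theory of Refs.~\cite{dutta,rakov} has $(c_0,c_x,c_y)=(1,1,2)$.

We rescale the energy as
\begin{equation}
\hat H=\frac{N}{4\pi g}H=-\frac1{\tilde h}\sum_p\cos B_p-\frac1h\sum_ec_e\cos(D\theta)_e,\qquad h=\frac{2\pi}{gN},\quad \tilde h=\frac{2\pi g}{N}.
\end{equation}
The $U(1)$ theory, written $N=\infty$ or $\tilde h=0$, is the limit at fixed $h$. Its first term is $-\frac h2\sum_p\partial^2/\partial\theta_p^2$, up to a constant.

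In a finite region $\Lambda$ we set $\theta=0$ outside $\Lambda$. The ground state is unique by the Perron--Frobenius theorem. We study the charge correlation and the Wilson loop of an $R_x\times R_y$ rectangle $R$,
\begin{equation}
C(y,\tau)=\big\langle e^{i\theta_{(0,y)}}\,e^{-\tau(\hat H-E_0)}\,e^{-i\theta_{(0,0)}}\big\rangle,\qquad
\mathcal W=\Big\langle\prod_{p\in R}e^{iB_p}\Big\rangle ,
\end{equation}
in the limit $\Lambda\uparrow\Z^2$, which exists by monotonicity (Appendix \ref{A}).

The harmonic approximation predicts $C=e^{-hV/2}$, where
\begin{equation}\label{V}
V(y,\tau)=\int\frac{d^2k}{(2\pi)^2}\frac{1-e^{-\Omega\tau}\cos k_yy}{\Omega},\qquad
\Omega=\hat k_y\big(4c_0+c_x\hat k_x^2+c_y\hat k_y^2\big)^{1/2},
\end{equation}
and $\hat k=2|\sin(k/2)|$. This approximation ignores both the compactness and the discreteness of $\theta$, and either could open a gap.

\section{Phases of the emerging gauge theory}

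\textbf{Bose liquid at finite $N$.} For $c_0>0$ define
\begin{equation}
A=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\big(4c_0+c_x\hat k^2\big)^{-1/2},\qquad \eta=\frac{A}{gN}.
\end{equation}
Integrating first over $k_x$ in Eq.~\eqref{V} shows that $V(r,0)$ and $V(0,r)$ both equal $(A/\pi)\ln r+O(1)$. For the couplings of Ref.~\cite{dutta}, $A=\Gamma(1/4)^2/[2(2\pi)^{3/2}]=0.417\ldots$

\begin{theorem}\label{T1}
Let $c_0,c_x,c_y>0$ and $0<\epsilon<1$. There are $h_0>0$, $r_0$ and $K$, depending only on these four numbers, with the following property. If $N\le\infty$ and $h,\tilde h\le h_0$, then for all $r\ge r_0$ both $C(r,0)$ and $C(0,r)$ satisfy
\begin{equation}
r^{-(1+\epsilon)\eta}\le C\le r^{-(1-\epsilon)\eta}.
\end{equation}
If $N$ is finite, then also $\mathcal W\ge\exp[-K(g/N)R_x\ln(1+R_y)]$ for all rectangles.
\end{theorem}

The hypothesis is $2\pi/(h_0N)\le g\le h_0N/(2\pi)$. This is an interval around $g=1$ for every $N>2\pi/h_0$.

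The theorem implies that the phase is gapless. Indeed, $C(0,\tau)$ is the Laplace transform of the spectral measure for adding one magnetic charge. The upper bound excludes an atom at zero energy, so the lower bound forces spectral weight at arbitrarily small positive energies. The bound on $\mathcal W$ excludes an area law, so the phase is also deconfined in Wilson's sense.

\medskip
\textbf{Weak coupling phase.} Here a known theorem suffices. Consider uncoupled sites, possibly of infinite dimension, each with a unique ground state and a gap of at least one. Yarotsky \cite{yarotsky} proved that a uniform gap and exponential clustering survive any finite-range perturbation whose local terms have norm below a constant depending only on the range. The first term of $\hat H$ has a gap of at least $2h/\pi^2$ for every $2\le N\le\infty$. The second has norm at most $(c_0+c_x+c_y)/h$ per site. Hence the theory is gapped when $gN$ is below a constant independent of $N$.

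Reference \cite{dutta} placed the dipolar liquid of the $U(1)$ theory at small $gN$. It is absent for sufficiently small $gN$ by this argument, and for sufficiently large $gN$ by Theorem \ref{T1}.

\medskip
\textbf{Gapless dipolar liquid.} The obstruction at large $gN$ is the $c_0$ term, the only one that does not conserve the dipole moment along $y$. For $c_0=0$ the $k_x$ average of $\hat k_y/\Omega$ is $(\pi\sqrt{c_x})^{-1}\ln(1/|k_y|)+O(1)$, and
\begin{equation}
V(r,0)=\frac{\ln^2r}{2\pi^2\sqrt{c_x}}+O(\ln r),\qquad V(0,r)=\frac{\ln^2r}{4\pi^2\sqrt{c_x}}+O(\ln r).
\end{equation}
The second expression comes from the region $|k_y|<|k_x|$, $|k_xk_y|>1/r$.

\begin{theorem}\label{T2}
Let $c_0=0$, $c_x,c_y>0$, $N=\infty$ and $0<\epsilon<1$. There are $h_0>0$ and $K$ such that, for $h\le h_0$ and all $(y,\tau)$ with $y=0$ or $\tau=0$,
\begin{equation}\label{two}
(1-\epsilon)\frac h2V(y,\tau)\le-\ln C(y,\tau)\le(1+\epsilon)\frac h2V(y,\tau)+Kh .
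\end{equation}
\end{theorem}

For $c_x=1$ this gives $-\ln C(y,0)\simeq\ln^2y/(2\pi gN)$, which is the form conjectured in Ref.~\cite{dutta}. The decay in time is slower than exponential, so this phase is gapless too. Finally, $\langle e^{i\partial_y\theta}\rangle=C(1,0)>0$. Dipoles therefore condense and break the symmetry $\theta\to\theta+{\rm const}\cdot y$.

\section{A toolbox for proving gaplessness}

The path integral of $\hat H$ is a ferromagnet in the basis of $\theta$, with small parameter $h$. It is also a ferromagnet in the basis of $B$, with small parameter $\tilde h$. Let $Z(\omega)$ be either partition function with twisted interactions. We regard $Z(\omega)$ as the probability density of noisy measurements $\omega$ of a hidden path. Appendix \ref{B} arranges for the noise to be weak and to have a finite range, although time is continuous.

In the first representation, the success of any \emph{estimator} of $\theta(y,\tau)-\theta(0,0)$ bounds $C$ from below, as in Ref.~\cite{gs}. In the second representation $C=Z(\alpha)/Z(0)$, where the twist $\alpha$ inserts two defects of strength $2\pi/N$. We show that
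\begin{equation}\label{key}
\frac{Z(\alpha)}{Z(0)}\le\frac{\int d\omega\,\sqrt{Z(\omega+\alpha)Z(\omega-\alpha)}}{\int d\omega\,Z(\omega)} .
\end{equation}
The right side is the Bhattacharyya overlap of two distributions of data. Any \emph{detector} that tells them apart therefore bounds $C$ from above. This step excludes $\Z_N$ order. The usual complex rotation of the angles \cite{mcbryan} cannot do so, because it needs a continuous symmetry.

Both tasks would be linear if the data were not defined modulo $2\pi$. The decoder of Appendix \ref{C} handles this ambiguity scale by scale. Appendices \ref{Dapp} and \ref{Eapp} then give the lower and upper bounds.

\section{Cold atoms implementation}

In the scheme of Ref.~\cite{dutta}, each coupling $c_\mu$ comes from one kind of $b$-boson tunneling. Tunneling on the dimer bonds gives $c_0$, horizontal tunneling between dimers gives $c_x$, and vertical tunneling gives $c_y$. Theorem \ref{T1} applies to the original proposal, and it needs no fine tuning of these three amplitudes. Theorem \ref{T2} calls for one change: a superlattice that suppresses $b$-boson tunneling on the dimer bonds. Both theorems concern the effective Hamiltonian \eqref{H}. We do not estimate the corrections to its derivation from the atomic model.

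\section{Conclusions}

We have proved that the $\Z_N$ gauge theory of Ref.~\cite{dutta} has a gapless deconfined phase in two dimensions for all large finite $N$, and we have found its exponent to leading order. We have also proved that the dipolar liquid exists in the $U(1)$ theory with $c_0=0$.

Our constant $h_0$ is not explicit, so the proof does not reach the value $N=7$ of Ref.~\cite{rakov}. We do not treat the strong coupling phase. For $c_0>0$ we also do not cover the interval of $gN$, of order one, between the gapped phase and the Bose liquid, and a dipolar liquid there is not excluded.

\appendix

\section{Path integrals and correlation inequalities}\label{A}

Throughout the appendices, $K$ denotes constants that may depend on the $c_\mu$ and $\epsilon$, but not on $g$, $N$ or the distance. We write $\|\cdot\|$ for the $\ell^2$ norm of a field and $\|\cdot\|_m$ for the $L^m$ norm of a random variable. Lattice distances are in the maximum norm. Errors that are fixed multiples of $\epsilon$ are absorbed by renaming $\epsilon$ at the end.

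Both representations are cases of the following model. Angles $\phi_i$ perform independent symmetric walks with steps $\pm2\pi/N$ and variance $\lambda\Gamma_i$ per unit time. For $N=\infty$ they are Brownian motions. They start at $0$ at time $-\beta$ and are free at time $\beta$. A path has weight
\begin{equation}
\exp\Big[\frac1\lambda\sum_a\int J_a\cos\big((P\phi)_a-\omega_a\big)\,d\tau\Big],
\end{equation}
where $P$ is an integer matrix. A \emph{twist} $\omega$ consists of piecewise constant phases $\omega_a(\tau)$ and finitely many forced jumps $\omega_i$ of the angles. For finite $N$ the forced jumps are multiples of $2\pi/N$. The expected weight is $Z(\omega)$.

The \emph{direct} model has $\phi=\theta$ and $(P,\Gamma,J,\lambda)=(D,1,c,h)$. By the Feynman--Kac formula, as $\beta\to\infty$,
\begin{equation}
C=\langle\cos(f,\phi)\rangle,\qquad f=\delta_{(0,y,\tau)}-\delta_{(0,0,0)} .
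\end{equation}

For finite $N$ we can instead use the basis of $B$. There each term $e^{\pm i(D\theta)_e}$ shifts $B$ by $\pm(2\pi/N)D^*\delta_e$. Let $\phi_e$ be $2\pi/N$ times the net number of these shifts, so that $B=D^*\phi$. Since $h\tilde h=(2\pi/N)^2$, this gives the \emph{dual} model $(P,\Gamma,J,\lambda)=(D^*,c,1,\tilde h)$, in which
\begin{equation}\label{dual}
C=\frac{Z(\alpha)}{Z(0)},\qquad \alpha_p(\tau')=\frac{2\pi}N\sum_{\tau''<\tau'}f_p(\tau''),\qquad
\mathcal W=\Big\langle\cos\sum_{p\in R}(P\phi)_p(0)\Big\rangle .
\end{equation}
In both models the two boundary states are $|\theta=0\rangle$ and $|B=0\rangle$, which overlap with the ground state.

\begin{lemma}\label{L1}
Let $f$ be an integer field, and let $0\le J'_a(\tau)\le J_a(\tau)$.
\begin{enumerate}
\item[(i)] $|\langle e^{i(f,\phi)}\rangle_{J',\omega}|\le\langle\cos(f,\phi)\rangle_{J,0}$.
\item[(ii)] $Z_J(\alpha)/Z_J(0)\le Z_{J'}(\alpha)/Z_{J'}(0)$.
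\item[(iii)] $Z(\alpha)Z(\omega)\le Z(0)\sqrt{Z(\omega+\alpha)Z(\omega-\alpha)}$.
\end{enumerate}
\end{lemma}

Part (i) is the inequality of Refs.~\cite{ginibre,mmp}. Part (iii) was proved for Gaussian weights in Ref.~\cite{rsd}, and we follow that argument.

\begin{proof}
Discretize time with step $\delta$, and replace each step of a walk by a bond $\exp[J_\tau\cos(\Delta\phi_i-\omega_i)]$. For $N=\infty$ take $J_\tau=1/(\lambda\Gamma_i\delta)$. For $4\le N<\infty$ let $e^{-J_\tau(1-\cos(2\pi/N))}$ be $\delta$ times the rate of a jump in one direction; longer jumps then have weight $o(\delta)$. These models converge as $\delta\to0$. Restricting an angle to $\Z_N$, or freezing it at $0$, is a limit of terms $J\cos N\phi_i$ or $J\cos\phi_i$. So it suffices to treat finite integrals $Z(\omega)=\int d\phi\,\exp\sum_aJ_a\cos(P_a\phi-\omega_a)$.

For (i), take an untwisted copy $\phi=u-u'$ and a twisted copy $\phi'=u+u'$. Put $F=P_au-\omega_a/2$ and $F'=P_au'-\omega_a/2$. For any real $b$,
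\begin{align*}
J_a\cos P_a\phi+J_a'\cos(P_a\phi'-\omega_a)&=(J_a+J_a')\cos F\cos F'+(J_a-J'_a)\sin F\sin F',\\
\cos(f,\phi)-\cos[(f,\phi')-b]&=2\sin[(f,u)-b/2]\,\sin[(f,u')-b/2].
\end{align*}
After expanding the exponential, the expectation of the second line is a sum of squares. This proves (i).

By (i), the derivative of $\ln[Z(\alpha)/Z(0)]$ in each coupling is nonpositive. This proves (ii).

The same substitution gives
\[
Z(\alpha)Z(\omega)=\int du\,du'\exp\sum_a2J_a\cos\Big(P_au-\frac{\omega_a+\alpha_a}2\Big)\cos\Big(P_au'-\frac{\omega_a-\alpha_a}2\Big).
\]
Expanding writes this as a scalar product $\langle\Psi(\omega+\alpha),\Psi(\omega-\alpha)\rangle$ of sequences indexed by the powers. The case $\alpha=0$ gives $\|\Psi(\omega)\|^2=Z(0)Z(\omega)$. The Cauchy--Schwarz inequality now proves (iii).
\end{proof}

Integrating (iii) over $\omega$ gives Eq.~\eqref{key}. By (i), $C$ decreases and $\mathcal W$ increases with $\Lambda$, so their limits exist. Each estimator and detector below uses finitely many data, and we take $\Lambda$ and $\beta$ large enough that these lie in the bulk.

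\section{The measurement model}\label{B}

Divide time into periods of length $T$, labeled by $t\in\Z$, and write $z=(x,y,t)$. Define
\begin{equation}
\D\phi=(\partial_t\phi,P\phi),\qquad \En(j)=T\sum_{i,t}\Gamma_ij_i^2+\sum_{a,t}\frac{j_a^2}{TJ_a},
\end{equation}
where $\phi$ is sampled at the times $tT$. A \emph{thinning} switches off each coupling $J_a$ during part of each period. By Lemma \ref{L1}, a lower bound on $\langle\cos(f,\phi)\rangle$, or an upper bound on $Z(\alpha)/Z(0)$, may be proved in any thinned model.

\begin{lemma}\label{L2}
Given $\epsilon$, there are $T\le1$ and a finite list of thinnings such that the following holds for small $h,\tilde h$. Each thinned model admits a joint law of a path and a twist with these properties.
\begin{enumerate}
\item[(a)] The twist has density proportional to $Z(\omega)$. Given $\omega$, the path has the twisted Gibbs law.
\item[(b)] Certain integer combinations $Y$ of the twist variables satisfy $Y=\D\phi+\xi$ modulo $2\pi$. The noise $\xi$ takes values in $[-\pi,\pi]$, has the same law as $-\xi$, and has range of dependence at most $K$. Also $\|\xi(z)\|_m\le K_m\sqrt\lambda$ for every $m$.
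\item[(c)] For every real field $j$, the average of $\E(\xi,j)^2$ over the list is at most $(1+\epsilon)\lambda\En(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Thinning.} Split each period into three slabs of lengths $T_1=(1-2\gamma)T$ and $T_2=T_3=\gamma T$. Take three grids of $M\times M$ squares, shifted from a common offset by multiples of $(M/3,M/3)$. A term $a$ has diameter at most $2$. It crosses a vertical line of at most one grid and a horizontal line of at most one, so it fits in a square of some grid. Let $l(a)$ be the first such grid, and keep the term only during slab $l(a)$. Terms involving frozen angles are dropped. The list consists of the $M^2$ offsets. For a given term, $l(a)\ne1$ for a fraction $O(1/M)$ of them.

\emph{Joint law.} A \emph{block} is one square of grid $l$ during one slab of type $l$. Independently for each block, sample real walks $W_i$ started at $0$, and angles $w_a$, from the law proportional to
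\[
\Prob(dW)\prod_a\exp\Big[\frac{J_a}\lambda\int_0^{T_l}\cos\big((PW)_a-w_a\big)d\tau\Big]dw_a .
\]
Let the configurations $\phi^\sigma$ at the starts of the slabs $\sigma$ be independent and uniform, except that the first is $0$. The path in slab $\sigma$ is $\phi^\sigma+W$. Define the twist by
\[
\omega_a=(P\phi^\sigma)_a+w_a,\qquad \omega_i^\sigma=\phi_i^{\sigma+1}-\phi_i^\sigma-W_i(T_l).
\]
This change of variables preserves Haar measure, and the joint density becomes the twisted weight. This proves (a).

In each period, with $l$ running over its slabs, set $Y_i=\sum_l\omega_i^l$ and $Y_a=\omega_a-\sum_{l<l(a)}(P\omega^l)_a$. Then $Y=\D\phi+\xi$ with
\begin{equation}\label{xi}
\xi_i=-\sum_lW_i^l(T_l),\qquad \xi_a=w_a+\sum_{l<l(a)}\big(PW^l(T_l)\big)_a .
\end{equation}
Symmetry and finite range are immediate.

\emph{Size of the noise.} In a block write $T_l^{-1}\int e^{i(PW)_a}d\tau=\rho_ae^{i\bar w_a}$, with $\bar w_a\in[-\pi,\pi]$ odd in $W$. Put $w_a=\bar w_a+v_a$ with $v_a\in[-\pi,\pi]$, and $\kappa_a=J_aT_l/\lambda$. The law of $(W,v)$ is proportional to $\Prob(dW)\prod_ae^{\kappa_a\rho_a\cos v_a}dv_a$.

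We compare it with the product law proportional to $\Prob(dW)\prod_ae^{\kappa_a\max(\cos v_a,0)}dv_a$. We have
\[
\kappa\cos v-\kappa(1-\rho)\le\kappa\rho\cos v\le\kappa\max(\cos v,0).
\]
For free walks, $\E(1-\rho_a)=O(\lambda T)$. By Jensen's inequality, the density of the block law with respect to the product law is at most $e^{O(M^2T^2)}(1+o(1))$ as $\lambda\to0$.

Under the product law $v_a$ is centered, has variance $(1+o(1))/\kappa_a$, and has $L^m$ norm $O(\kappa_a^{-1/2})$. The step of the walks is $\sqrt{h\tilde h}$, which is at most $\sqrt{\lambda T}$ when $h,\tilde h\le T$. The Doob and Rosenthal inequalities then give $\|\sup|W_i|\|_m=O(\sqrt{\lambda T})$. The same bound holds for $\bar w_a$, because $|\bar w_a|\le2\sup|(PW)_a|$. This proves the moment bounds in (b).

Now split $\xi=\xi^0+\xi^1$ with $\xi^0=(\xi_i,v_a)$. Blocks are independent and their variables are centered, so
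\[
\E(\xi^0,j)^2\le e^{O(M^2T^2)}(1+o(1))\,\lambda\Big[T\sum\Gamma_ij_i^2+\sum\frac{j_a^2}{T_{l(a)}J_a}\Big],\qquad
\E(\xi^1,j)^2\le O(M^2T^2)\,\lambda\En(j).
\]
The average of $T/T_{l(a)}$ over offsets is at most $(1-2\gamma)^{-1}+O(1/\gamma M)$. Choose $\gamma$ small, then $M$ large, then $T$ small. This proves (c).

Finally reduce $\xi$ to $[-\pi,\pi]$, resolving ties in an odd way. By the moment bounds, this changes $\xi$ by a centered finite-range field that is smaller in $L^m$ than any power of $\lambda$.
\end{proof}

\section{The decoder}\label{C}

\textbf{Syndrome and charges.} We need an integer difference operator $d$ with $d\D=0$. In the direct model put $\mathsf a_t=\partial_y\xi_t$, $\mathsf a_\mu=\xi_\mu$ and $\nabla_t=\partial_t$, where $\xi_t$ is the time component of $\xi$. Set
\[
(d\xi)_{\mu\mu'}=\nabla_\mu\mathsf a_{\mu'}-\nabla_{\mu'}\mathsf a_\mu,\qquad \mu,\mu'\in\{t,x,y,0\},
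\]
omitting the index $0$ if $c_0=0$. In the dual model, which we use only for $c_0>0$, set $d\xi=\partial_t\xi_p-D^*\xi_t$. In both cases $\ker d={\rm ran}\,\D$ at almost every momentum.

The \emph{syndrome} $dY=d\xi$ modulo $2\pi$ is known from the data. Let $u_0$ be its representative in $(-\pi,\pi)$. This exists almost surely, because each component involves a continuous variable $w_a$. Then $q_0=(u_0-d\xi)/2\pi$ is an unknown integer field.

The \emph{charges} of a finitely supported field $q$ are the numbers $(q,\kappa)$, for the following integer fields $\kappa$ with $d^*\kappa=0$.
\begin{itemize}
\item In the dual model, $\kappa_x$ is the indicator of the plane with first coordinate $x$.
\item In the direct model, $\kappa_x$ is the indicator of the $xt$ components on that plane. We also include the local fields for which $(q,\kappa)$ is a Bianchi sum $\nabla_\mu q_{\mu'\mu''}+{\rm cyclic}$ at one site.
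\end{itemize}

\begin{lemma}\label{L3}
Let $q$ be an integer field supported in a cube of side $\ell\ge2$, with all charges zero. Then $q=dn$, where $n$ is supported within distance $O(1)$ of the cube and $|n|\le\ell^{O(1)}\max|q|$. The field $n$ is integer, except that its time components in the dual model may be half-integer.
\end{lemma}

\begin{proof}
An integer function on a square with sum zero equals $\partial_tn_1+\partial_yn_2$, with integer $n_1,n_2$ obtained by partial summation. In the dual model apply this in each plane, and use the $\mu=0$ component of $D^*$, which is $2\partial_y^*$.

In the direct model the $t,x,y$ components of $q$ form a closed 2-form. By the lattice Poincar\'e lemma with compact supports, again a partial summation, this form is the curl of an integer field $\mathsf a$. If $c_0>0$, the remaining Bianchi identities say that $q_{0\mu}-2\mathsf a_\mu$ is a closed 1-form. It therefore equals $-\nabla_\mu\mathsf a_0$ for a compactly supported integer $\mathsf a_0$.

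Let $Q_x=\sum_{y,t}\mathsf a_t$. Then $Q_{x+1}-Q_x=(q,\kappa_x)=0$, so every $Q_x$ vanishes. Hence $\mathsf a_t=\partial_yn_t+\partial_t\gamma$ with integer $n_t$ and $\gamma$. Take $n_\mu=\mathsf a_\mu-\nabla_\mu\gamma$. All the partial sums obey the stated bounds.
\end{proof}

\textbf{Multiscale construction.} Let $\ell_0=1/\lambda$ and $\ell_{k+1}=\ell_k^{3/2}$. An \emph{operation} at level $k$ and site $z$ is a pair of fields $(\zeta_{k,z},\nu_{k,z})$. The decoder applies the correction $\zeta$, while $\nu$ serves only in the analysis. For any deterministic set of operations put
\begin{equation}\label{unq}
u=u_0-2\pi\sum\zeta,\qquad n=\sum\nu,\qquad q=q_0-\sum(\zeta+d\nu),\qquad\text{so that}\quad u=d\xi+2\pi(dn+q).
\end{equation}
We write $u_k,n_k,q_k$ when the set consists of all operations of level below $k$.

\begin{lemma}\label{L4}
For every sufficiently large $s$, and $h,\tilde h$ small depending on $s$, there are operations with the following properties.
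\begin{enumerate}
\item[(a)] $\zeta_{k,z}$ and $\nu_{k,z}$ are supported within distance $\ell_{k+1}/10$ of $z$, and are odd functions of $\xi$ in that ball. The field $\zeta_{k,z}$ is integer and depends only on the syndrome in that ball. The field $\nu_{k,z}$ has the integrality of Lemma \ref{L3}, and $d\nu_{k,z}$ is integer.
\item[(b)] Both are bounded by $\ell_k^{K_1}$ and vanish except with probability $\ell_k^{K_1-s}$. Here $K_1$ does not depend on $s$.
\item[(c)] $|q_k|\le\ell_k$ and $\Prob(q_k(z)\ne0)\le\ell_k^{-s}$.
\end{enumerate}
Moreover, if $s$ is large in terms of $m$, every set of operations satisfies
\begin{equation}\label{mom}
\|(n,j)\|_m\le\lambda\|j\|,\qquad \|(\xi+2\pi n,j)\|_m\le K_m\sqrt\lambda\,\|j\| .
\end{equation}
\end{lemma}

\begin{proof}
We first deduce Eq.~\eqref{mom} from (a) and (b). At level $k$, split the sites into $O(\ell_{k+1}^3)$ classes, within each of which the centered variables $(\nu_{k,z},j)$ are independent. The Marcinkiewicz--Zygmund inequality bounds their total in $L^m$ by $K_m\ell_k^{K_2-s/m}\|j\|$, with $K_2$ independent of $s$. The sum over $k$ is at most $\lambda\|j\|$. The same inequality applies to $\xi$.

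For $k=0$, part (c) follows from Lemma \ref{L2}(b). Suppose that (c) holds at level $k$ and that the lower levels have been constructed. Write $\ell=\ell_k$ and $\rho=\ell^{5/4}$. The values of $u_k,n_k,q_k$ at a site depend on $\xi$ within distance $\ell/2$.

\emph{Readings.} Consider a pair $(z,\kappa)$ with $z\in{\rm supp}\,\kappa$. Take the radii $r_i=20\cdot4^i\ell\le\rho/4$ for $i=1,\dots,I$, where $I$ is of order $\ln\ell$. Let $\chi_i$ be a function of the $(y,t)$ distance from $z$ that falls linearly from $1$ at $r_i$ to $0$ at $2r_i$. The $i$th \emph{reading} is the integer nearest to $(u_k,\chi_i\kappa)/2\pi$, with ties rounded toward zero. By Eq.~\eqref{unq},
\[
(u_k,\chi_i\kappa)=2\pi(q_k,\chi_i\kappa)+\mathcal N_i,\qquad \mathcal N_i=\big(\xi+2\pi n_k,d^*(\chi_i\kappa)\big).
\]
The field $d^*(\chi_i\kappa)$ vanishes for local $\kappa$. For a plane it is $O(1/r_i)$ and is supported on $O(r_i^2)$ sites of the $i$th ring, so its norm is bounded. The rings are more than $10\ell$ apart. The $\mathcal N_i$ are therefore independent, with variance at most $K\lambda$.

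Call the pair \emph{noisy} if $|\mathcal N_i|\ge\pi$ for at least $I/4$ values of $i$. This has probability at most $2^I(K\lambda)^{I/4}\le\ell^{-2s}$ for small $\lambda$. Say that the pair \emph{reports} $Q\ne0$ if more than half of its readings equal $Q$.

\emph{Operations.} A reporting site $z$ is a \emph{leader} if it is lexicographically first among the reporting sites within distance $3\rho$. A leader collects all reports within that distance. It chooses an integer field $\zeta_{k,z}$, supported within distance $2\rho$ and bounded by $\ell$, that has the reported charges and no others. If there is no such field, or if $z$ is not a leader, then $\zeta_{k,z}=0$.

Next, suppose that $z$ is the first point of ${\rm supp}\,q_k$ within distance $10\rho$ of itself. Restrict $q_k-\sum_{z'}\zeta_{k,z'}$ to the ball of radius $5\rho$ around $z$. If the restriction has no charges, write it as $d\nu_{k,z}$ by Lemma \ref{L3}. In all other cases $\nu_{k,z}=0$. Every choice is made by a fixed rule that is odd under a change of sign.

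All ranges are $O(\rho)$, which gives (a). A nonzero operation requires a noisy pair at $z$ or a point of ${\rm supp}\,q_k$ within distance $\rho$, which gives (b). The balls of radius $5\rho$ are disjoint, so $q_{k+1}$ equals $q_k-\sum\zeta$ with some balls erased. Leaders are more than $3\rho$ apart, so $|q_{k+1}|\le O(\ell)\le\ell_{k+1}$.

\emph{Success.} Call $z_0$ \emph{regular} if the ball of radius $50\rho$ around it contains no noisy pair, and the restriction $q^\circ$ of $q_k$ to that ball has diameter at most $3\ell$. Values of $q_k$ at distance more than $3\ell$ are independent. So $z_0$ fails to be regular with probability $O(\rho^6\ell^{-2s})\le\ell_{k+1}^{-s}$, provided $s\ge16$.

Let $z_0$ be regular, and consider pairs within distance $40\rho$ of it. For all but at most one $i$, the cutoff $\chi_i$ is constantly $0$ or constantly $1$ on ${\rm supp}\,q^\circ$. Fewer than half the readings are therefore different from both $0$ and $(q^\circ,\kappa)$. It follows that a pair can report only the true charge $(q^\circ,\kappa)$, and only from within distance $\rho$ of ${\rm supp}\,q^\circ$. Every nonzero charge is reported, by any site in ${\rm supp}\,q^\circ\cap{\rm supp}\,\kappa$.

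If $q_k-\sum\zeta$ vanishes at $z_0$, so does $q_{k+1}$. Otherwise ${\rm supp}\,q^\circ$ is within distance $3\rho$ of $z_0$. Then there is exactly one leader within distance $30\rho$ if $q^\circ$ is charged, and none if it is neutral. The leader finds a correction, since $q^\circ$ itself is an admissible one. The remainder is neutral and lies within $4\rho$ of the first point of ${\rm supp}\,q^\circ$, so it is erased. Thus $q_{k+1}(z_0)=0$, which proves (c) at level $k+1$.
\end{proof}

\section{Lower bounds on the correlations}\label{Dapp}

The estimator will have an error whose variance grows with distance. We control its characteristic function by a standard cluster expansion.

\begin{lemma}\label{L5}
Let $X_Q$ be finitely many centered real random variables with a dependency graph of degree less than $m$, where $m\ge3$. Suppose that $\|X_Q\|_m\le a_Q\le a$, with $a$ small in terms of $m$. Then
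\[
\ln\E\, e^{i\sum X_Q}=-\tfrac12{\rm Var}\sum X_Q+O_m\Big(a\sum a_Q^2\Big).
\]
\end{lemma}

\begin{proof}
Expanding $\prod_Q[1+(e^{iX_Q}-1)]$ gives a gas of connected sets $G$ with activities $\E\prod_{Q\in G}(e^{iX_Q}-1)$. Color the graph with $m$ colors. H\"older's inequality over the colors, with independence inside each color, bounds the activity by $\prod_{Q\in G}a_Q$.

The Koteck\'y--Preiss criterion \cite{kp} holds for small $a$. It bounds by $K_m^{\,l}$ the sum of the absolute coefficients of the clusters of total size $l$ that contain a given vertex. Clusters with $l\ge3$ thus contribute $O_m(a\sum a_Q^2)$. By Taylor expansion, those with $l\le2$ contribute $-\frac12{\rm Var}\sum X_Q$, up to an error of the same order.
\end{proof}

\begin{lemma}\label{L6}
Let $f=\D^*j_0$, where $j_0$ is a finitely supported integer field, without time components in the dual model. Let $S$ be a finite nonempty set. Suppose that $j\in\ell^2$ satisfies $\D^*j=f$ and $|j(z)|\le K(1+{\rm dist}(z,S))^{-1/2}$. For small $h,\tilde h$, in infinite volume,
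\begin{equation}\label{low}
-\ln\langle\cos(f,\phi)\rangle\le(1+\epsilon)\frac\lambda2\En(j)+K\lambda^{3/2}|S| .
\end{equation}
\end{lemma}

\begin{proof}
Put $r(z)=(1+{\rm dist}(z,S))^{1/3}$. Partition space-time into the maximal dyadic cubes $Q$ whose side is at most $\min_Qr$. Their sides are comparable to $r$, and $\|j1_Q\|\le K$. The difference $j_0-j$ lies in $\ker\D^*$, which is the $\ell^2$ closure of the range of $d^*$. By approximation, we may keep the bound $\|j1_Q\|\le K$ and assume that $j=j_0-d^*\sigma$ with $\sigma$ finitely supported.

Use the operations $(k,z)$ with $\ell_{k+1}\le r(z)$, and define $u,n,q$ by Eq.~\eqref{unq}. Their values at $z$ depend on $\xi$ within distance $O(r(z))$.

Given $z$, let $k$ be the lowest level with an unused operation centered within $\ell_{k+1}/5$ of $z$. Then $r(z)\le2\ell_{k+1}\le\ell_k^2$ and $\ell_k\ge1/\lambda$. Also $q(z)=q_k(z)$ unless an operation of level at least $k$ is nonzero at $z$. Lemma \ref{L4} gives
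\begin{equation}\label{fail}
\Prob(q(z)\ne0)\le\ell_k^{K_3-s}\le\big(\lambda/r(z)\big)^{(s-K_3)/3},
\end{equation}
with $K_3$ independent of $s$.

Our estimator of $(f,\phi)$ is $\Theta=(Y,j_0)-(u,\sigma)$. It is a function of the data. Lemmas \ref{L1}(i) and \ref{L2}(a) give
\[
\langle\cos(f,\phi)\rangle\ge\E\,\big|\E[e^{i(f,\phi)}\,|\,\omega]\big|\ge\big|\E\,e^{i[\Theta-(f,\phi)]}\big| .
\]
Since $(n,j_0)$ is an integer, Eq.~\eqref{unq} gives
\[
\Theta-(f,\phi)=(\xi+2\pi n,j)-2\pi(q,\sigma)\pmod{2\pi}.
\]
This is $\sum_QX_Q$, where $X_Q=(\xi+2\pi n,j1_Q)-[2\pi(q,\sigma1_Q)]$ and the square bracket denotes an odd reduction to $[-\pi,\pi]$.

The $X_Q$ are odd in $\xi$, hence centered. Cubes within distance $O(r)+K$ of each other have comparable sides, so the dependency graph has degree less than some $m=m(\epsilon)$. Fix this $m$, and then take $s$ large. By Eq.~\eqref{fail}, the numbers $\pi_Q=\Prob(q\ne0\text{ on }Q)^{1/m}$ satisfy $\pi_Q\le\lambda$ and $\sum_Q\pi_Q\le\lambda|S|$. By Eq.~\eqref{mom} we may take $a_Q=K\sqrt\lambda\,\|j1_Q\|+\pi\,\pi_Q\le K\sqrt\lambda$. Also
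\[
\Big\|\sum X_Q\Big\|_2\le\|(\xi,j)\|_2+K\lambda\big(\|j\|+|S|^{1/2}\big).
\]
Lemma \ref{L5} now bounds the left side of Eq.~\eqref{low} by $\frac12\E(\xi,j)^2+K\lambda^{3/2}(\|j\|^2+|S|)$. Average over the thinnings, and use $\|j\|^2\le K\En(j)$.
\end{proof}

\textbf{Charge correlation.} Use the direct model, with $f=\delta_{(0,y,t)}-\delta_0$ and either $y=0$ or $t=0$. Let $\hat D_\mu(k)$ be the Fourier symbols of $D$, and put
\[
U(k)=\big(T^{-1/2}(e^{ik_t}-1),\ (Tc_\mu)^{1/2}\hat D_\mu(k)\big),\qquad |U|^2=\hat k_t^2/T+T\Omega^2 .
\]
The minimizer $j$ of $\En$ subject to $\D^*j=f$ has Fourier components proportional to those of $U\hat f/|U|^2$. Integrating over $k_t$, with $2\sinh(E/2)=T\Omega$, gives
\[
\En(j)=\int\frac{d^2k}{(2\pi)^2}\,\frac{T(1-e^{-Et}\cos k_yy)}{\sinh E}\le V(y,tT),
\]
because $E\le T\Omega\le\sinh E$.

To check the decay of $j$, let $U'=U(k')$. The difference between $U/|U|^2$ and $U'/|U'|^2$ has norm $|U-U'|/(|U||U'|)$, and this is also at most $|U|^{-1}+|U'|^{-1}$. The geometric mean of the two bounds is at most
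\[
K|k-k'|^{1/2}\big(|U|^{-3/2}+|U'|^{-3/2}\big).
\]
The function $|U|^{-3/2}$ is integrable, since $\int d^2k\,\Omega^{-1/2}<\infty$ even when $c_0=0$. The Fourier coefficients of $U/|U|^2$ are therefore $O(|z|^{-1/2})$, as required, with $S={\rm supp}\,f$.

The source $f$ need not have the form $\D^*j_0$. So we apply Lemma \ref{L6} to $f'=f-f^X$, where $f^X$ is the translate of $f$ by $X$ in the $x$ direction. For $t=0$, a suitable $j_0$ is, up to sign, the indicator of a rectangle of $\mu=x$ terms. For $y=0$ it consists of two segments in the time direction. As $X\to\infty$, $\En(j-j^X)\to2\En(j)$.

Fix $\Lambda$, take $X$ large, and freeze all angles outside $\Lambda$ and its translate. By Lemma \ref{L1}(i), $\langle\cos(f',\phi)\rangle\le C_\Lambda^2$. Letting $X\to\infty$ and then $\Lambda\uparrow\Z^2$ gives
\[
-\ln C(y,tT)\le(1+\epsilon)\frac h2V(y,tT)+Kh^{3/2}.
\]
Other times follow because $C(0,\tau)$ is decreasing and $\partial_\tau V\le1$. This proves the lower bounds on $C$ in both theorems.

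\medskip
\textbf{Wilson loop.} Use the dual model, with $j_0=1_R\,\delta_{t,0}$ on the plaquette components. Write $j_0=1_{[1,R_x]}(x)F(y,t)$, and let $\Delta_2=\partial_t^*\partial_t+\partial_y^*\partial_y$. Take
\[
\sigma=1_{[1,R_x]}(x)\,\Delta_2^{-1}\partial_tF,\qquad j=j_0-d^*\sigma .
\]
The components of $j$ are $1_{[1,R_x]}\partial_y^*\Phi$ and $\nabla_\mu(1_{[1,R_x]}\partial_t\Phi)$, where $\Phi=\Delta_2^{-1}\partial_yF$. This is the planar Coulomb potential of two opposite unit charges at distance $R_y$. Its gradient decays as the inverse distance to the charges and has squared norm $O(\ln(1+R_y))$. Lemma \ref{L6}, with $S$ the two horizontal sides of $R$, gives the bound on $\mathcal W$.

\section{Upper bounds on the correlations}\label{Eapp}

\textbf{Finite $N$.} We use the dual model, and put $\vartheta=2\pi/N$. By monotonicity we may assume that $\tau$ is a multiple of $T$. By Eq.~\eqref{dual}, Lemma \ref{L1}(ii) and Eq.~\eqref{key}, $C$ is at most the overlap $\mathcal B=\int\sqrt{d\Prob_+d\Prob_-}$, for any of the thinnings. Here $\Prob_\pm$ is the law of the data shifted by $\pm\alpha$. The shift changes the syndrome by $\pm\vartheta$ at two sites, the \emph{sources}, and nowhere else.

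The overlap can only increase when the data are replaced by a statistic, and it is multiplicative over independent statistics. Suppose that a statistic $\mathcal M$ has means $\pm\Delta$ and standard deviations at most $\Sigma$ under the two laws. Then
\begin{equation}\label{BC}
\mathcal B\le(1+\Delta^2/\Sigma^2)^{-1/2}.
\end{equation}
This bound is known \cite{nishiyama}, and the proof is short. Let $e_\pm$ be the square roots of the two densities. The vector $(\mathcal M\mp\Delta)e_\pm$ is orthogonal to $e_\pm$ and has norm at most $\Sigma$. So $|\langle e_+,\mathcal Me_-\rangle\mp\Delta\mathcal B|\le\Sigma\sqrt{1-\mathcal B^2}$ for both signs, which gives Eq.~\eqref{BC}.

\emph{A test function.} For a function $\psi(x;y,\tau)$ of a discrete $x$ and continuous $y,\tau$, define
\[
\mathcal Q(\psi)=\sum_x\int dy\,d\tau\,\big[(\partial_\tau\psi)^2+4c_0(\partial_y\psi)^2+c_x(\partial_x\partial_y\psi)^2\big].
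\]
Fix a large $L$. Let $w$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[L,\infty)$, with $\int w'^2\le(1+\epsilon)/L$. With $v(k)=(4c_0+c_x\hat k^2)^{1/2}$, define $\psi$ by its Fourier transform in $x$,
\[
\hat\psi(k;y,\tau)=\frac1{v(k)}\,w\Big(\ln\sqrt{\tau^2+y^2/v(k)^2}-L_0\Big).
\]
Choose $L_0$, depending only on the $c_\mu$, so that $\psi$ equals a function $a(x)$ for $\max(|y|,|\tau|)\le1$. Then $\psi$ vanishes for $\max(|y|,|\tau|)\ge\mathcal R=e^{L+O(1)}$. Moreover $a(0)=A$ and $\mathcal Q(\psi)=2\pi A\int w'^2$. We truncate $\psi$ to finitely many $x$, which only lowers $a(x)$ to zero for large $|x|$ and changes $\mathcal Q$ arbitrarily little. Then
\begin{equation}\label{cap}
a(0)^2/\mathcal Q(\psi)\ge(1-2\epsilon)\,AL/2\pi .
\end{equation}

Center coordinates at one source, and put $\psi_\varrho(z)=\psi(x;y/\varrho,Tt/\varrho)$. As $\varrho\to\infty$, $\En(d^*\psi_\varrho)\to\mathcal Q(\psi)$ by Riemann sums; the $c_y$ term is $O(\varrho^{-2})$. Let $\chi$ be a cutoff in $\max(|y|,T|t|)$ that falls linearly from $1$ at $\varrho$ to $0$ at $\mathcal R\varrho$. We can write
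\[
\psi_\varrho=\sum_xa(x)\chi\kappa_x+\psi',
\]
where $\psi'$ is supported in the annulus between these two radii.

\emph{A detector for one annulus.} Let $k$ be the largest level with $\ell_k\le\varrho/10$, or $k=0$ if there is none. Let $u^\pm$ be the output $u_k$ of the decoder on the shifted syndrome. Define
\[
\mathcal M=\sum_xa(x)\sin(u^\pm,\chi\kappa_x)+(u^\pm,\psi').
\]
This is the same function of the data under both laws.

Suppose that the other source is at distance at least $10\mathcal R\varrho$. Then the decoder does not see either source from the annulus, so $u^\pm=u_k$ there. Inside the annulus, $u^\pm$ equals the shifted syndrome modulo $2\pi$. With $U_x=(u_k,\chi\kappa_x)$ we obtain
\begin{equation}\label{M}
\mathcal M=\sum_xa(x)\sin(U_x\pm\vartheta\delta_{x,0})+(u_k,\psi').
\end{equation}
Now $U_x=(\xi,d^*(\chi\kappa_x))+(u_k-d\xi,\chi\kappa_x)$, and $u_k-d\xi$ is a multiple of $2\pi$. The region where $\chi=1$ therefore drops out of $U_x$ modulo $2\pi$. Thus $\mathcal M$ depends only on $\xi$ within distance $\varrho/10$ of the annulus.

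Let $\Psi$ be $\psi_\varrho$ or one of the $\chi\kappa_x$. By Eq.~\eqref{unq},
\[
(u_k,\Psi)=(\xi,d^*\Psi)+2\pi(n_k,d^*\Psi)+2\pi(q_k,\Psi).
\]
We have $\|d^*\Psi\|\le K$ and $\varrho\le10\ell_{k+1}$. By Lemma \ref{L4}, the last term has $L^6$ norm at most $K\varrho^2\ell_k^{1-s/6}\le\tilde h$ for large $s$. The middle term has $L^6$ norm at most $K\tilde h$. In particular $\|U_x\|_6\le K\tilde h^{1/2}$.

By symmetry, the means of $\mathcal M$ are $\pm\Delta$, with
\[
\Delta=a(0)\sin\vartheta\;\E\cos U_0\ge(1-\epsilon)\,a(0)\,\vartheta .
\]
In Eq.~\eqref{M}, dropping the shift $\pm\vartheta$ changes the standard deviation by at most $K\vartheta\tilde h^{1/2}$. Replacing $\sin U_x$ by $U_x$ then changes it by at most $K\tilde h^{3/2}$. What remains is $(u_k,\psi_\varrho)$. We may therefore take
\[
\Sigma=\|(\xi,d^*\psi_\varrho)\|_2+K(\tilde h+\vartheta\tilde h^{1/2}).
\]
By Lemma \ref{L2}(c), the average of $\Sigma^2$ over the thinnings is at most $(1+3\epsilon)\tilde h\,\mathcal Q(\psi)$. This holds for $\varrho\ge\varrho_0(\epsilon)$ and $h_0$ small.

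The function $\ln(1+\Delta^2/\Sigma^2)$ is convex in $\Sigma^2$, and $\vartheta^2/\tilde h=h$. Take $h_0L$ small. By Eqs.~\eqref{BC} and \eqref{cap}, the annulus contributes on average at least
\[
(1-O(\epsilon))\,\frac{hAL}{4\pi}
\]
to $-\ln\mathcal B$.

\emph{Many annuli.} Let $r$ be the separation of the sources, in space or in time. Around each source use the scales $\varrho=\varrho_0(10\mathcal R)^i$ with $\mathcal R\varrho\le r/10$. The statistics depend on well separated regions, so they are independent under each law. There are at least $2\ln r/(L+O(1))-K$ of them. Taking $L$ of order $1/\epsilon$, and then $r\ge r_0$, gives
\[
-\ln C\ge(1-O(\epsilon))\,\frac{hA}{2\pi}\ln r=(1-O(\epsilon))\,\eta\ln r .
\]
This proves Theorem \ref{T1} for finite $N$. The constants are chosen in the order $\epsilon$; then $L,\gamma,M,T$; then $\varrho_0,m$; then $s$; and finally $h_0,r_0$.

\medskip
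\textbf{The $U(1)$ theory.} Here we use the McBryan--Spencer argument \cite{mcbryan}. In the discretized direct model, shift $\theta\to\theta+ih\psi$, with $\psi$ real, smooth in time and compactly supported. In the limit of continuous time,
\[
-\ln C\ge h(f,\psi)-\int d\tau\Big[\frac h2\sum_p(\partial_\tau\psi_p)^2+\frac1h\sum_ec_e\big(\cosh(h(D\psi)_e)-1\big)\Big].
\]
Let $\psi$ approach $\psi_*=(-\partial_\tau^2+\Omega^2)^{-1}f$ in the norm whose square is $\int d\tau\,[\sum(\partial_\tau\psi)^2+\sum c_e(D\psi)_e^2]$. This norm controls $\sup|D\psi|$, by the Sobolev inequality in time. The Fourier representation gives $|(D\psi_*)_e|\le c_e^{-1/2}$. Both $(f,\psi_*)$ and the squared norm of $\psi_*$ equal $V$. Hence
\[
-\ln C\ge(1-Kh^2)\,\frac h2\,V .
\]
This holds for every $c_0\ge0$, and it completes the proofs of Theorems \ref{T1} and \ref{T2}.

\end{document}
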